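\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{C}\mathrm{P}^1}
\newcommand{\pslc}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\slc}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\pslr}{\mathrm{PSL}_2(\mathbb{R})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{jthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[$\cp$-structures with prescribed exponents]{Monodromy groups of $\cp$-structures\\ with prescribed exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a non-elementary representation of a punctured-surface group into $\pslc$ is the monodromy of a projective structure with regular singularities of \emph{prescribed} exponents. In positive genus the answer is complete: the evident trace condition suffices, except for one family on the twice-punctured torus. In genus zero we settle every representation with infinite mapping class group orbit. The exceptions there are Deroin--Tholozan representations, for which we list the exponents that occur. The proof combines grafting along ideal arcs with plumbing along loxodromic curves.
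\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=S_{g,k}$ is a closed oriented surface of genus $g$ with points $p_1,\dots,p_k$ removed, $k\geq1$ and $\chi(S)<0$. We write $\Pi=\pi_1(S)$, and $c_i$ for a positive loop around $p_i$. If a $\cp$-structure on $S$ has a regular singularity at $p_i$, the Schwarzian derivative of its developing map has the form
\[
\Big(\frac{1-\theta_i^2}{2z^2}+O(z^{-1})\Big)dz^2
\]
there. The number $\theta_i\in\C$, defined up to sign, is the \emph{exponent} at $p_i$. The monodromy $\rho:\Pi\to\pslc$ determines it only up to sign and modulo $\Z$.

Call a pair $(\rho,\theta)$, with $\theta\in\C^k$, \emph{realizable} if some structure has monodromy $\rho$ and exponents $\theta$. The complex structure is allowed to vary. Call $p_i$ \emph{apparent} if $\rho(c_i)=1$. A realizable pair is \emph{admissible}, meaning that $\theta_i\neq0$ at apparent punctures and that some lift $\tilde\rho:\Pi\to\slc$ satisfies
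\[
\tr\tilde\rho(c_i)=-2\cos\pi\theta_i\qquad\text{for all } i.
\]
We prove the following converse.

\begin{thm}\label{main}
Let $\rho$ be non-elementary. If $g=0$ and at least four punctures are non-apparent, assume that the mapping class group orbit of the conjugacy class of $\rho$ is infinite. Then $(\rho,\theta)$ is realizable if and only if it is admissible and is of neither of the following types.
\begin{enumerate}
\item[(I)] The genus is one, exactly two punctures $p_1,p_2$ are non-apparent, and all other exponents are $\pm1$. For suitable signs $\theta_1-\theta_2=1$, the element $\rho(c_1)$ is not an involution, and $\rho$ is conjugate to $\rho\circ\iota_*$, where $\iota$ is the hyperelliptic involution exchanging $p_1$ and $p_2$.
\item[(II)] The genus is zero, $\rho$ is a Deroin--Tholozan representation, and either $\sum|n_i|<k-3$, or $\sum|n_i|=k-3$ and some $n_i$ is negative or is non-zero at a puncture with parabolic monodromy.
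\end{enumerate}
\end{thm}

Deroin--Tholozan representations are certain representations into $\pslr$ whose peripheral rotation numbers $a_i\geq0$ satisfy $\sum a_i<1$; see \S\ref{sDT}. In (II), the $n_i$ are the unique integers with
\begin{equation}\label{ni}
\theta_i=\pm(a_i+n_i),\qquad n_i\geq0\ \text{ if } a_i=0,\qquad \textstyle\sum n_i\equiv k-1 \pmod 2 .
\end{equation}

Both types occur, so admissibility alone is not sufficient. The case $\theta=0$, where every puncture is a cusp, illustrates the theorem. For $g\geq1$, every non-elementary representation with a lift sending each $c_i$ to a parabolic of trace $-2$ is the monodromy of a cusped $\cp$-structure. By (II), this fails on $S_{0,k}$ for every odd $k\geq5$.

\medskip

The model for Theorem \ref{main} is the following result on closed surfaces. It is due to Gallo--Kapovich--Marden when there is at most one simple branch point, and to Le Fils in general.

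\begin{jthm}[\cite{GKM,LF2}]
A non-elementary representation of a closed surface group is the monodromy of a branched $\cp$-structure with prescribed branching orders if and only if their sum is even when the representation lifts to $\slc$, and odd when it does not.
\end{jthm}

The punctured case is Problem 12.2.1 of \cite{GKM}. Gupta \cite{Gu} characterized the monodromy groups of structures with regular, non-apparent singularities, and Faraco--Gupta \cite{FG} extended this to allow apparent ones. In those papers the exponents are produced by the construction and cannot be chosen. Faraco--Gupta point out that prescribing them is a harder problem, and Nascimento \cite{Na} asks for their least possible values. Theorem \ref{main} answers both questions for the representations it covers. Those it leaves out among non-elementary ones, the finite orbits in genus zero, have four, five or six non-apparent punctures and are listed in \cite{LT,BM}. We do not determine all their exponents, but they cannot simply be added to the theorem:

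\begin{prop}\label{finite}
For $s,t\in\C\setminus\frac12\Z$ there is a representation $\rho$ of $\pi_1(S_{0,4})$, non-elementary for generic $(s,t)$, such that $(\rho,(s+1,s,t,t))$ is admissible and not realizable.
\end{prop}

\textit{About the proof.} We first refine the grafting construction of \cite{Gu}, so that it controls every exponent but one. Elementary representations are allowed here.

\begin{thm}\label{free}
Let $(\rho,\theta)$ be admissible, with lift $\tilde\rho$. Suppose that $\rho(c_1)\neq1$ has a fixed point $x$ whose $\rho(\Pi)$-orbit has at least three points. Choose the sign of $\theta_1$ so that $\tilde\rho(c_1)$ has eigenvalue $-e^{-i\pi\theta_1}$ on the line $x$. Then $(\rho,(\theta_1+2m,\theta_2,\dots,\theta_k))$ is realizable for all large integers $m$.
\end{thm}

We then cut $S$ along curves with loxodromic monodromy and place the uncontrolled exponent on a cut. Two ends with the same non-real exponent can always be glued, so this exponent disappears. Suitable curves exist when the orbit of $\rho$ is unbounded, apart from one family on $S_{1,2}$, which we treat by Pad\'e approximation. Finally, we show that a bounded infinite orbit is dense in a real component of the character variety, so that it is enough to realize one point of that component.

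The last step also gives a result on spherical cone-metrics with prescribed angles \emph{and} holonomy.

\begin{thm}\label{sph}
Let $g=0$, and let $\rho$ have dense image in $\mathrm{SO}(3)$ and infinite mapping class group orbit. Let $(\rho,\theta)$ be admissible, with all $\theta_i>0$. Then $\rho$ is the holonomy of a spherical metric with cone-angles $2\pi\theta_i$ if and only if $\sum(\theta_i-1)>-2$.
\end{thm}

\section{Preliminaries}

We use standard generators of $\Pi$, with relation $\prod[\alpha_j,\beta_j]\prod c_i=1$, and denote their monodromies, or lifts of them, by $A_j,B_j,C_i$. The surface obtained by filling in the apparent punctures is $S^\rho$. For a M\"obius map $M$, $\Fix(M)$ is its fixed set in $\cp$ and $\ell(M)$ is its translation length in $\HH^3$.

\subsection{Exponents and lifts}

Near a regular singularity, in suitable coordinates on source and target, the developing map is $z^\theta$, or $\log z$ (exponent $0$), or $z^{-n}+\log z$ (exponent $n\geq1$). Let $x_i$ be a fixed point of $C_i$. If $C_i$ is elliptic or loxodromic, the \emph{signed exponent} at $x_i$ is the number $\theta_i$ for which the developing map is $z^{\theta_i}$ in a coordinate with $x_i=0$. Otherwise it is the non-negative value of the exponent.

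\begin{lem}\label{lift}
If a structure has signed exponents $\theta_i$ at the points $x_i$, then its monodromy has a lift in which each $C_i$ has eigenvalue $-e^{-i\pi\theta_i}$ on $x_i$. If two lifts of $\rho$ have this property for $\theta$ and $\theta'$ respectively, then the numbers $\theta_i-\theta_i'$ are integers with even sum.
\end{lem}

\begin{proof}
The Schwarzian equation $u''+\frac12qu=0$ is defined on sections of a square root of the tangent bundle of the closed surface. Its indices at $p_i$ are $(1\pm\theta_i)/2$, so its linear monodromy is the required lift. Two lifts differ by a homomorphism $\Pi\to\{\pm1\}$, which is non-trivial on an even number of the $c_i$.
\end{proof}

In particular realizable pairs are admissible. All our other obstructions for non-elementary representations come from a variant of Poincar\'e's uniqueness argument.

\begin{lem}\label{compare}
Let $f\neq f_0$ be $\rho$-equivariant developing maps of two possibly branched structures with regular singularities on the same Riemann surface. Let $\theta_i,\theta_i^0$ be their signed exponents at the same points $x_i$, and let $\nu,\nu_0$ be their total branching orders on $S^\rho$. Then
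\[
\sum_{p_i\ \mathrm{non\text{-}apparent}}\big(|\theta_i-\theta_i^0|-2\big)+\nu+\nu_0\ \geq\ 4g-4 .
\]
\end{lem}

\begin{proof}
The quadratic differential $Q=df\,df_0/(f-f_0)^2$ is single-valued and non-zero. At a point of $S^\rho$ its order is at most the sum of the two branching orders. At an elliptic or loxodromic puncture, $h=f/f_0$ is meromorphic of order $\theta_i-\theta_i^0$, and
$Q=\frac{df}{f}\frac{df_0}{f_0}\frac{h}{(h-1)^2}$
has order at most $|\theta_i-\theta_i^0|-2$. At a parabolic puncture, $df$ and $df_0$ have poles of orders $\theta_i+1$ and $\theta_i^0+1$, while $f-f_0$ is meromorphic with a pole of order at most $\max(\theta_i,\theta_i^0)$. This gives the same bound. The orders of $Q$ add up to $4g-4$.
\end{proof}

\subsection{Lunes and deformations}

Two circular arcs with the same distinct endpoints are M\"obius equivalent to two rays from $0$ to $\infty$. A \emph{lune} between them is a sector bounded by these rays. Its angle may exceed $2\pi$. Adding $2\pi$ to the angle of a lune in a projective surface, or inserting a lune of angle $2\pi m$ along an embedded circular arc, does not change the monodromy.

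\begin{lem}\label{corner}
Suppose that an end of a projective surface has non-trivial monodromy $M$ and is a cyclic union of finitely many corners bounded by circular arcs, of total angle $2\pi s>0$, whose tips develop to $x$. Then it is a regular singularity, and its signed exponent at $x$ has real part $s$.
\end{lem}

\begin{proof}
Let $f$ be the developing map. If $M$ is not parabolic, normalize $x=0$ and $M(\infty)=\infty$. In the coordinate $u=\log f$, the corners are stacked half-strips with asymptotically horizontal sides, and the deck transformation is $u\mapsto u+2\pi i\theta$ with $\mathrm{Re}\,\theta=s$. Write $u=t+2\pi i\theta y$ with $t,y$ real. For $t\ll0$ the sides are graphs over $t$, so the corners tile a half-plane $\{t<t_0\}$. Its quotient is a punctured disk with coordinate $z=e^{u/\theta}$, and $f=z^\theta$.

If $M$ is parabolic, normalize $x=\infty$. Then $|df|$ is a complete flat metric on the end, so the end is conformally a punctured disk and $df$ has a pole \cite[\S9]{Os}. A peripheral loop turns through $2\pi s$, so the pole has order $s+1$.
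\end{proof}

We shall use the Ehresmann--Thurston principle in the following form.

\begin{lem}\label{ET}
Let $P$ be a structure with monodromy $\rho$, and let $\rho_t\to\rho$. Suppose that small disks about the punctures carry structures whose developing maps are $\rho_t(c_i)$-equivariant and converge to that of $P$ near the boundary circles. For small $t$ these extend to a structure with monodromy $\rho_t$. In particular, for fixed $\theta$, realizability is an open condition among representations with given peripheral conjugacy classes.
\end{lem}

\begin{proof}
A developing map is a section of the flat $\cp$-bundle transverse to the horizontal foliation. Identify the bundles smoothly over the compact complement of smaller disks, and join the old section to the new ones by a cut-off function. Transversality is a $C^1$-open condition.
\end{proof}

\subsection{Pairs of pants}

The next lemma is known; see Eremenko--Tarasov \cite{ET} for the count of solutions.

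\begin{lem}\label{pants}
If $S^\rho$ is a thrice-punctured sphere and $\rho$ is irreducible, then every admissible pair $(\rho,\theta)$ is realizable.
\end{lem}

\begin{proof}
Let $p_4,\dots,p_k$ be the apparent punctures, with exponents $\theta_j\geq1$, and fix the positions of all punctures. The Schwarzians with exponents $\theta$ form an affine space, on which the residues $b_4,\dots,b_k$ at these points are coordinates. By the Frobenius recursion, absence of a logarithm at $p_j$ is an equation of the form
\[
b_j^{\theta_j}+(\text{terms of lower total degree})=0 .
\]
The system has no solutions at infinity, so it has a solution by B\'ezout's theorem. The resulting linear monodromy has the same peripheral traces as $\tilde\rho$, and these determine an irreducible representation of a pair of pants up to conjugacy.
\end{proof}

\subsection{Mapping class group orbits}\label{sMCG}

The \emph{orbit} of $\rho$ will mean the orbit of the character of a lift of $\rho$ to $\slc$, on $S^\rho$, under the pure mapping class group. The coordinate ring of the character variety is generated over $\mathbb{Q}$ by the traces $t_\gamma$ of finitely many simple closed curves \cite[\S2]{BGMW}. So an unbounded orbit forces simple closed curves of arbitrarily large translation length. We need two results on bounded orbits.

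\begin{thm}[{\cite[Theorem C]{BGMW}}]\label{bgmw}
If $g\geq1$, every non-elementary representation has unbounded orbit.
\end{thm}

The characters of a four-holed sphere with boundary traces $2\cos\phi_i$ form a cubic surface, whose coordinates are the traces of three essential curves.

\begin{thm}[{\cite[Theorem C]{CL}}]\label{cl}
If this cubic contains a bounded infinite orbit, then the same cubic arises from the boundary traces of an $\mathrm{SU}(2)$-representation.
\end{thm}

In that case all the $\phi_i$ are real. Indeed, fixing the first coordinate cuts out a conic, which degenerates exactly at the values $2\cos(\phi_1\pm\phi_2)$ and $2\cos(\phi_3\pm\phi_4)$. These values depend only on the cubic, so they lie in $[-2,2]$.

Let $\delta$ be a separating curve with monodromy $D=\diag(\lambda,\lambda^{-1})$, and let $U,V$ be monodromies from its two sides. Then
\begin{equation}\label{twist}
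\tr(UD^mVD^{-m})=U_{11}V_{11}+U_{22}V_{22}+\lambda^{2m}U_{21}V_{12}+\lambda^{-2m}U_{12}V_{21}.
\end{equation}
If both sides are irreducible we can choose $U_{21}V_{12}\neq0$. The orbit under the Dehn twist along $\delta$ is then infinite if $D$ has infinite order, and unbounded if $D$ is loxodromic.

\subsection{Deroin--Tholozan representations}\label{sDT}

Call $M\in\pslr$ \emph{positive} if it is trivial, elliptic, or conjugate in $\pslr$ to $w\mapsto w+1$. Identify $\partial\HH^2$ with $\R/\Z$, and let $\tau(x)=x+1$. A positive element has a unique lift $\widehat M$ to $\R$ with $x\leq\widehat M(x)<x+1$. The translation number $a\in[0,1)$ of $\widehat M$ is the \emph{rotation number} of $M$.

\begin{defn}
For $g=0$, a representation is \emph{Deroin--Tholozan} (DT) if, after conjugation in $\pslc$, all $C_i$ are positive, their rotation numbers satisfy $\sum a_i<1$, and $\widehat C_1\cdots\widehat C_k=\tau$.
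\end{defn}

Such a representation is irreducible. Whenever the $C_i$ are positive and $\prod\widehat C_i=\tau^m$, the volume of the representation is $2\pi(m-\sum a_i)$; see \cite{DT}. Thus DT representations are the mirror images of the non-abelian supra-maximal representations of \cite{DT}.

\begin{thm}[\cite{DT}]\label{dt}
A DT representation sends no simple closed curve to a hyperbolic element. For every marked complex structure on the punctured sphere, it admits an equivariant holomorphic map $f_0$ to $\HH^2$.
\end{thm}

Take the fixed points $x_i$ in $\overline{\HH^2}$. By the removable singularity theorem, $f_0$ has signed exponents $a_i+m_i$ with integers $m_i\geq0$, and $m_i=0$ at parabolic punctures. The area of $f_0$ is the volume $2\pi(1-\sum a_i)$. If $f_0$ has total branching $\nu$ on $S$, Gauss--Bonnet therefore gives
\begin{equation}\label{count}
\textstyle\sum m_i+\nu=k-3 .
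\end{equation}
Apply Lemma \ref{lift}, treating these branch points as further punctures. It shows that integers $n_i$ as in \eqref{ni} exist for every admissible $\theta$, and that the signed exponents of any realization are of the form $a_i+n_i$ with the parity in \eqref{ni}. The $n_i$ are unique: the only ambiguity is $n_i\leftrightarrow-1-n_i$ when $a_i=\frac12$, which happens for at most one $i$ and changes the parity.

\section{Proofs of the theorems}

\subsection{Step 1: prescribing all exponents but one}

Assume the hypotheses of Theorem \ref{free}. A \emph{cellulation} of $S^\rho$ is a maximal family of disjoint, essential, pairwise non-isotopic arcs from $p_1$ to itself. Its cells are triangles and once-punctured monogons, and each edge borders two different cells. An edge bordering a triangle can be \emph{flipped}, inside a quadrilateral or a once-punctured bigon.

Label the lifts of $p_1$ equivariantly by the points of the orbit of $x$. An edge is \emph{good} if its lifts have distinct labels at their ends, and \emph{bad} otherwise. The following adapts an argument of Allegretti--Bridgeland \cite[Theorem 9.1]{AB}, where every puncture is a vertex.

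\begin{lem}\label{cell}
Some cellulation has only good edges.
\end{lem}

\begin{proof}
Take a cellulation with the fewest bad edges, and suppose it has one. It also has a good edge, since the labels are not all equal.

Suppose that a triangle has labels $u,u,v$ with $u\neq v$. Flipping its bad edge cannot produce a good one. So across this edge lies either a triangle with labels $u,u,v$, or a monogon whose monodromy fixes both $u$ and $v$. Call the union of the two cells a \emph{block}. The outer sides of a block are good. A cell outside the blocks has only good sides or only bad sides, and cells of the latter kind are adjacent only to each other. By connectedness there are none of them.

Consider a lifted block with labels $u,v$, and an outer side $e$. Name the labels so that the triangle of the block containing $e$ has labels $u,v,v$. Suppose that across $e$ lies either a triangle with a third label $w\notin\{u,v\}$, or a monogon whose monodromy $M$, suitably oriented, satisfies $Mu=v$ and $w:=Mv\neq u$. Flipping $e$ gives a good edge with labels $v,w$, so the new cellulation is again minimal. The bad edge of the block now borders a triangle with labels $v,v,w$. On its other side there is still a triangle with labels $v,v,u$, or a monogon whose monodromy fixes only $u$ and $v$. This contradicts the previous paragraph.

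Hence each neighbour of a lifted block is a block with the same two labels, or a monogon exchanging them. The neighbours of such a monogon are blocks. By connectedness of the universal cover there are only two labels, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
For $i\geq2$ choose the sign with $\mathrm{Re}\,\theta_i\geq0$, and let $x_i$ be an eigenline of $\tilde\rho(c_i)$ with eigenvalue $-e^{-i\pi\theta_i}$. Take the cellulation of Lemma \ref{cell}. Realize each triangle as the ideal triangle spanned by its labels, in the round disk on whose boundary they are positively ordered.

Consider the monogon about $p_i$. Its side runs from some point $y$ to $C_iy\neq y$.
\begin{itemize}
\item If $\mathrm{Re}\,\theta_i>0$, take the ideal triangle $(x_i,y,C_iy)$, attach a lune of angle $2\pi\,\mathrm{Re}\,\theta_i$ to one side at $x_i$, and glue the two free sides at $x_i$ by $C_i$. By Lemma \ref{corner} the signed exponent is $\theta_i$.
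\item If $\mathrm{Re}\,\theta_i=0$, take $\{0<|z|\leq1\}$ with vertex $z=1$. Use the developing map $yz^{\theta_i}$, or $y+\frac1{2\pi i}\log z$ if $\theta_i=0$, in a coordinate where $C_i$ is in normal form. The boundary develops onto the segment from $y$ to $C_iy$.
\end{itemize}

The two cells at each edge now present circular arcs with the same distinct endpoints. Join them by a lune of positive angle. This gives a structure on $S^\rho$ with monodromy $\rho$. For each apparent $p_i$, insert a lune of angle $2\pi(\theta_i-1)$ along a short circular arc from $p_1$ to a regular point.

By Lemma \ref{corner}, $p_1$ is a regular singularity. By Lemma \ref{lift}, its signed exponent at $x$ lies in $\theta_1+2\Z$. Adding $2\pi$ to the lune at an edge increases it by $2$ and changes no other exponent.
\end{proof}

\subsection{Step 2: gluing along a loxodromic curve}

\begin{lem}\label{glue}
Let $\gamma$ be a simple closed curve with loxodromic monodromy. Suppose that the restriction of $\rho$ to $S\setminus\gamma$ is realized with the same exponent $\sigma$ at both new punctures. Then $\rho$ is realized on $S$, with the other exponents unchanged.
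\end{lem}

\begin{proof}
Normalize $\rho(\gamma)$ to be $w\mapsto e^{2\pi i\sigma}w$, and note that $\sigma\notin\R$. In suitable coordinates at the new punctures, the $\rho$-equivariant developing maps on the two sides of a lift of $\gamma$ are $z_1^{\sigma}$ and $z_2^{-\sigma}$. For every integer $m$ they agree under the identification
\[
\log z_1+\log z_2=2\pi im/\sigma .
\]
As $\sigma$ is not real, $m$ can be chosen so that $t=e^{2\pi im/\sigma}$ is arbitrarily small. Remove the disks $|z_j|<|t|^{1/2}$ and glue by $z_1z_2=t$.
\end{proof}

Call a separating curve on $S^\rho$ \emph{splitting} if it is loxodromic and each side is either non-elementary or an irreducible pair of pants.

\begin{cor}\label{split}
If there is a splitting curve, every admissible pair $(\rho,\theta)$ is realizable.
\end{cor}

\begin{proof}
Draw the curve on $S$, and let its trace under $\tilde\rho$ be $-2\cos\pi\sigma$. By Theorem \ref{free} and Lemma \ref{pants}, both sides are realizable with exponent $\sigma+2m$ at the new puncture, for large $m$. Apply Lemma \ref{glue}.
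\end{proof}

\begin{lem}\label{long}
Let $\rho$ be non-elementary, and let $\delta$ be a simple closed curve with $\ell(\rho(\delta))>\sum\ell(C_i)$. Then there is a splitting curve or a non-separating loxodromic curve.
\end{lem}

\begin{proof}
We may assume that $\delta$ separates and is not splitting. The inequality makes both sides irreducible. So one side $Z$ preserves the axis of $\rho(\delta)$, and the other side is non-elementary.

Choose standard generators for $Z$ such that no $A_j$ reverses the axis and the reversing $C_i$, which are even in number, are consecutive. Then $\rho(\delta)^{\pm1}$ is a product of elements preserving the oriented axis: commutators $[A_j,B_j]\in\{1,A_j^2\}$, products $C_iC_{i+1}$ of two reversing elements, and the remaining $C_i$. By the inequality, some $A_j$ or one of these products $C_iC_{i+1}$ is loxodromic. In the second case $c_ic_{i+1}$ bounds an irreducible pair of pants. Its other side contains the complement of $Z$, so it is splitting.
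\end{proof}

\subsection{Step 3: choosing a handle}

In this step $\rho$ is non-elementary, has a non-apparent puncture, and has a non-separating loxodromic curve. We work on $S^\rho$, and $k$ denotes its number of punctures. Apparent punctures may be placed in any piece afterwards.

Write the relation as $[\alpha,\beta]w=1$, and put $K=[A,B]$. We call the one-holed torus spanned by $\alpha,\beta$ a \emph{handle}. Its basis may be changed to $(\alpha\beta^n,\beta)$, $(\alpha,\beta\alpha^n)$ or $(\alpha\beta\alpha^{-1},\alpha^{-1})$ without affecting $[\alpha,\beta]$. We use three elementary facts.
\begin{enumerate}
\item[(F1)] If $A=\diag(\lambda,\lambda^{-1})$ is loxodromic, then $\tr MA^n=M_{11}\lambda^n+M_{22}\lambda^{-n}$. This is unbounded unless $M$ exchanges the fixed points of $A$.
\item[(F2)] If $A$ is loxodromic and $n\neq m$, a common fixed point of $BA^n$ and $BA^m$ is fixed by $A$ and $B$.
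\item[(F3)] For every initial subword $h$ of $w$, the loops $\alpha$ and $h^{-1}\beta$ are simple and cross once, so they span a handle.
\end{enumerate}
We write $H=\rho(h)$. A handle is \emph{good} if it is non-elementary and has a basis with $A$ loxodromic. As in \cite{GKM}, we begin by finding one.

\begin{lem}\label{handle}
There is a good handle.
\end{lem}

\begin{proof}
Start with $A$ loxodromic. The elements $H^{-1}B$ of (F3) cannot all preserve $\Fix(A)$, so we may assume that $B$ does not. If the handle is not good, $A$ and $B$ share exactly one fixed point $x$. Replacing $B$ by some $BA^m$, make it loxodromic. For large $n$, $AB^n$ is loxodromic with a second fixed point $x_n$, and the $x_n$ are distinct by (F2).

Choose $h$ as in (F3) with $Hx\neq x$. Then $H^{-1}B$ moves $x$. For all but finitely many $n$, it neither fixes $x_n$ nor sends $x$ to $x_n$. The handle $(\alpha\beta^n,h^{-1}\beta)$ is then good.
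\end{proof}

Given a good handle, call $M\in\pslc$ \emph{flexible} if, in some basis with $A$ loxodromic, the traces of $BA^n$ and $M^{-1}BA^n$ both tend to infinity as $n\to+\infty$, or both do as $n\to-\infty$. Call a basis \emph{generic} if $A$ and $B$ are loxodromic and $\tr^2A,\tr^2B\neq\tr K+2$. By (F1), there are generic bases with $\ell(A)$ arbitrarily large. If $A$ is diagonal, the identity
\[
\tr K=2-B_{12}B_{21}(\tr^2A-4)
\]
shows that $B_{11}B_{22}\neq0$ in a generic basis.

\begin{lem}\label{flex}
At most one element $M$ is not flexible. For such an $M$ and any generic basis, there are involutions $J_1,J_2,J_3$ with
\begin{equation}\label{pent}
A=J_1J_2,\qquad B=J_3J_2,\qquad M=J_3J_2J_1,\qquad K=M^{-2}.
\end{equation}
\end{lem}

\begin{proof}
By (F1), $M^{-1}B$ exchanges the fixed points of $A$. Using the basis $(ABA^{-1},A^{-1})$, we see that $M^{-1}A^{-1}$ exchanges those of $ABA^{-1}$. This prescribes $M$ at four distinct points. It also shows that $J_1=M^{-1}B$, $J_2=J_1A$ and $J_3=MA$ are involutions, and \eqref{pent} follows.
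\end{proof}

Call $\rho$ \emph{pentagonal} if $S^\rho=S_{1,2}$ and, for some good handle, $C_1=C_2$ is not flexible. These are punctured analogues of the pentagon representations of Le Fils \cite{LF1}; compare also the exceptional orbits of Golsefidy--Tamam \cite{GT}.

\begin{prop}\label{genus}
If $\rho$ is not pentagonal, every admissible pair $(\rho,\theta)$ is realizable.
\end{prop}

\begin{proof}
If $S^\rho=S_{1,1}$, cut along $\alpha$ in a generic basis. All four entries of $B$ are non-zero, so the resulting pair of pants is irreducible. Lemmas \ref{pants} and \ref{glue} apply. Assume from now on that $S^\rho\neq S_{1,1}$.

\smallskip
\textit{Case 1: the complement of some good handle contains a simple peripheral loop $c$, based on its boundary, with $C$ flexible and $KC\neq1$.}

Write the relation as $[\alpha,\beta]c\,w'=1$. Replace $B$ by $BA^n$ in a suitable basis. By flexibility and (F2), we can arrange that $B$ and $B^{-1}C$ are loxodromic, and that $B$ shares no fixed point with $C$ or with $A^{-1}KCA$.

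The curves $\beta$ and $\beta^{-1}c$ then cut off an irreducible pair of pants containing the puncture. The monodromy group of the connected complement $R$ contains the loxodromics $ABA^{-1}$ and $B^{-1}C$. If it preserved $\Fix(ABA^{-1})$, both would fix these two points, and so would their product $KC$. This was excluded, so one of the two points has infinite orbit.

Fix an admissible exponent for $\beta^{-1}c$, and apply Theorem \ref{free} to $R$, with the free exponent at $\beta$. Realize the pair of pants with matching exponents by Lemma \ref{pants}, and apply Lemma \ref{glue} twice.

\smallskip
\textit{Case 2: there is no such handle and loop.}

We derive a contradiction. For every good handle and every such loop $c$, we have $K=C^{-1}$ or $K=C^{-2}$, and so $\Fix(C)=\Fix(K)$. For each standard generator $u$ of the complement, one of $u^{\pm1}c_ku^{\mp1}$ is again a simple peripheral loop. Hence:
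\begin{itemize}
\item[($*$)] the monodromy of the complement of a good handle preserves $\Fix(K)$, which is the fixed set of the monodromy around each of its punctures.
\end{itemize}

If $S^\rho=S_{1,2}$, then $KC_1$ and $KC_2$ are non-trivial. So neither $C_i$ is flexible, and $\rho$ is pentagonal by Lemma \ref{flex}.

If $g=1$ and $k\geq3$, choose $h\in\{c_1,c_1c_2\}$ with $H$ flexible. If $g\geq2$, then $A_2$, $A_2B_2$ and $A_2B_2A_2^{-1}$ cannot all be the same non-trivial element. So we may choose the basis of the second handle with $A_2$ flexible, and put $h=\alpha_2$.

Choose a basis of the first handle with $B$ and $H^{-1}B$ loxodromic. Replacing $A$ by some $AB^n$, make $A$ loxodromic with no fixed point in $\Fix(K)\cup\Fix(H^{-1}B)$. Then the handle $(\alpha,h^{-1}\beta)$ is good. Substitute
\[
[\alpha,\beta]\,h=(\alpha h\alpha^{-1})\,[\alpha,h^{-1}\beta]
\]
in the relation. This shows that the group of the new complement contains $c_k$, and also $\alpha c_1\alpha^{-1}$ if $g=1$, or $\beta_2\alpha^{-1}$ if $g\geq2$. Applying ($*$) to both handles, we find that $A$ preserves $\Fix(C_k)=\Fix(K)$. This contradicts the choice of $A$.
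\end{proof}

\subsection{Step 4: pentagonal representations}

\begin{lem}\label{pade}
Fix an integer $d\geq1$ and a number $\theta\in\C$ that is not a negative integer. Let $|\sigma|$ be large, and suppose that the hypergeometric equation with exponents $\theta,\sigma,\frac12$ at $\xi=0,1,\infty$ has irreducible monodromy. Then, for some $\kappa\neq0,-4$, the pull-back of its projective monodromy by $\xi=\kappa w(1+w)$ is realized on the four-punctured $w$-sphere with exponents $\theta+2d+1,\ \theta,\ \sigma,\ \sigma$.
\end{lem}

\begin{proof}
Take Gauss parameters $a$, $b=a+\frac12$, $c=1+\theta$ with $c-a-b=\sigma$. Let $V=(V_1,V_2)$ be a basis of solutions with $V_1=F(a,b;c;\xi)$, and put
\[
W=\frac{c\,\xi}{a(c-b)}\Big(aV-(1-\xi)\frac{dV}{d\xi}\Big),\quad\text{so that}\quad W_1=\xi F(a+1,b;c+1;\xi).
\]
Gauss's continued fraction \cite[Chapter XVIII]{Wa} reads
\[
\frac{W_1}{V_1}=\sum_{j\geq1}s_j\xi^j=\cfrac{\xi}{1-\cfrac{k_1\xi}{1-\cfrac{k_2\xi}{1-\cdots}}}\ ,
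\]
where
\[
k_{2j+1}=\frac{(b+j)(c-a+j)}{(c+2j)(c+2j+1)},\qquad k_{2j}=\frac{(a+j)(c-b+j)}{(c+2j-1)(c+2j)} .
\]
Each $k_j$ has degree exactly two in $a$, and $s_j$ is homogeneous of degree $j-1$ in the $k$'s. As for any continued fraction of this form, the Hankel determinants $\det(s_{i+j-1})$ and $\det(s_{i+j})$, with $1\leq i,j\leq r$, are monomials in the $k$'s.

Write $W_1/V_1=\sum h_mw^m$, so that $h_m=\sum_j\binom{j}{m-j}s_j\kappa^j$, and let
\[
\Delta(\kappa)=\det(h_{i+j})_{1\leq i,j\leq d}.
\]
The highest term of $\Delta$ is $\det(s_{i+j})\,\kappa^{d(d+1)}$. Its lowest term has degree $d(d+1)/2$ and comes from the entries with $i+j$ even. The coefficient is the product of $\det(s_{i+j-1})$ of size $\lceil d/2\rceil$ and $\det(s_{i+j})$ of size $\lfloor d/2\rfloor$. These two coefficients are monomials in the $k$'s, of degrees $d^2$ and $d(d-1)/2$. So the product of the non-zero roots of $\Delta$ tends to $0$ as $|a|\to\infty$. Choose a root with $0<|\kappa|<1$.

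Since $\Delta(\kappa)=0$, there are polynomials $P$ and $Q\neq0$ in $w$, of degrees at most $d$ and $d-1$, such that $Y=PV+QW$ satisfies $Y_1=O(w^{2d+1})$ at $w=0$. Let $\omega$ be the Wronskian of $Y_1,Y_2$ in the variable $w$. It is non-zero because the monodromy is irreducible.

The indices of $V$ are $0,-\theta$ at $\xi=0$ and $0,\sigma$ at $\xi=1$, and passing to $W$ does not lower them. Hence
\[
\omega\big/\big(w^{2d-\theta}(1+w)^{-\theta-1}(1-\xi)^{\sigma-1}\big)
\]
is entire. This includes integers $\theta\geq0$, where $Y_2$ is a multiple of $Y_1\log\xi$ plus $\xi^{-\theta}$ times a holomorphic function. At $w=\infty$, the vectors $w^{2a}V$ and $w^{2a-1}W$ are holomorphic, so $\omega=O(w^{2d-4a-2})$. The denominator above has exactly this degree, so the quotient is a non-zero constant.

All these bounds are therefore attained. So $Y_1/Y_2$ has the stated exponents at the punctures, and is unbranched elsewhere, including at $\infty$.
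\end{proof}

\begin{prop}\label{pentprop}
If $\rho$ is pentagonal, every admissible pair $(\rho,\theta)$ that is not of type {\rm(I)} is realizable.
\end{prop}

\begin{proof}
Put $C=C_1=C_2$, and use \eqref{pent} with $M=C$ and $\ell(A)$ large. Write $A(w)=e^{2\pi i\sigma}w$, with trace $-2\cos\pi\sigma$ in the given lift. Cutting along $\alpha$ gives a four-punctured sphere with peripheral monodromies $(A,CAC^{-1},C,C)$. Braid moves change this tuple to
\[
(A,C,A,C)\qquad\text{or}\qquad(A,A,A^{-1}CA,C),
\]
and $AC$ is an involution. By Lemma \ref{glue}, it suffices to realize this sphere with exponent $\sigma$ at both new punctures.

\smallskip
\textit{Case 1: some apparent puncture has exponent $\nu+1\geq2$.}

Use the second tuple, and cut along a curve enclosing the two $A$-punctures and this one apparent puncture. Its monodromy is $A^2$. There is a meromorphic $1$-form $\eta$ on the sphere with a single zero, of order $\nu$, and with simple poles of residues
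\[
\sigma,\quad\sigma,\quad\underbrace{1,\dots,1}_{\nu-1},\quad-(2\sigma+\nu-1).
\]
For $\nu=1$ this is immediate. For $\nu\geq2$, the residues multiplied by $2\pi i$ are the sides of a subdivided Euclidean triangle; attach a half-infinite cylinder along each of them.

The map $\exp\int\eta$ realizes the enclosed side, with exponent $2\sigma+\nu-1$ on the cut. The poles of residue $1$ are regular points of it. The trace of the cut is
\[
(-1)^\nu\,2\cos2\pi\sigma=-2\cos\pi(2\sigma+\nu-1),
\]
so this exponent is admissible for the other side. That side is irreducible because $\ell(A)$ is large. Lemmas \ref{pants} and \ref{glue} finish this case.

\smallskip
\textit{Case 2: all apparent punctures have exponent $\pm1$.}

Lifts of the $J_i$ satisfy $J_i^2=-I$, so $[A,B]=-(J_1J_2J_3)^2$ in $\slc$. Hence $\tilde\rho(c_1)=-\tilde\rho(c_2)$. Up to signs and order, the two exponents are therefore $\theta+2d+1$ and $\theta$, where $d\geq0$ and $\theta$ is not a negative integer.

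The tuple $(A,C,A,C)$ is the pull-back of the irreducible triple $(A,C,(AC)^{-1})$ by a double cover, branched at the third puncture and at a regular point. The deck transformation exchanges the two $C$-punctures, so their order is immaterial. If $d\geq1$, Lemma \ref{pade} gives the required structure.

If $d=0$, the pair is of type (I). Indeed, $C$ is not an involution since $K\neq1$. Moreover, $\pi_1(S_{1,2})$ is the subgroup of even words in the orbifold group $\langle j_0,\dots,j_3\mid j_i^2\rangle$ of $S_{1,2}/\iota$, with
\[
\alpha=j_1j_2,\quad\beta=j_3j_2,\quad c_1=j_3j_2j_1j_0,\quad c_2=j_0j_3j_2j_1 .
\]
By \eqref{pent}, $\rho$ extends to this group with $j_0\mapsto1$. So it is $\iota$-invariant.
\end{proof}

\textit{Remark.} Any three generic involutions define a non-elementary representation by \eqref{pent}. The computation in Case 2 shows that it gives an admissible pair of type (I).

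\subsection{Step 5: bounded orbits}

In this step $g=0$, $k\geq4$, and no puncture is apparent. Let $X$ be the variety of $\slc$-characters with the boundary traces of $\tilde\rho$. It is irreducible \cite{Wh}. The irreducible characters with non-central peripheral monodromy form a smooth open subset $X^\circ$, with a holomorphic symplectic form \cite{GHJW}. The Hamiltonian flow of $t_\gamma$ conjugates one side of $\gamma$ by $\exp s(D-D^{-1})$, where $D$ is the monodromy of $\gamma$ \cite{Go}. We call it the \emph{twist flow}. Since the $t_\gamma$ generate the coordinate ring, the twist flows span every tangent space of $X^\circ$.

The next proposition is due to Cantat--Loray \cite{CL} for $k=4$. For DT representations with elliptic peripheral monodromy, density of infinite orbits is a theorem of Bouilly--Faraco--Maret \cite{BFM}. Related density theorems are in \cite{GT}, and our use of twist flows follows Goldman--Xia \cite{GX}.

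\begin{prop}\label{dense}
Let $\rho$ have Zariski-dense image and a bounded infinite orbit $O$. Then its character is real, its boundary traces lie in $[-2,2]$, and $\overline O$ contains its connected component in $X^\circ(\R)$.
\end{prop}

\begin{proof}
\textit{The orbit is Zariski dense in $X$.} Let $Y$ be a positive-dimensional component of its Zariski closure. A power of each Dehn twist preserves $Y$. Call a curve $\gamma$ \emph{active} if $t_\gamma$ is non-constant on $Y$. At a very general point of $Y$, the eigenvalue of an active curve is not a root of unity, so the orbit of that power is Zariski dense in the orbit of the twist flow. Hence the flow of an active curve is tangent to $Y$.

Active curves exist. So there is a smooth point $y$ of $Y$, lying in $X^\circ$, which is not dihedral and has a curve of very large trace. It is non-elementary, and Lemma \ref{long} gives a splitting curve $\delta$ for $y$. This curve is active. Otherwise it would be loxodromic with irreducible sides at some point of $O$, and $O$ would be unbounded by \eqref{twist}.

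We claim that the differentials $dt_\gamma$ of active curves span $T_y^*X$. Their flows then span $T_yX$, and so $Y=X$.

Take a first-order deformation of $y$ in $X$ along which all active traces are stationary. We may assume that the monodromy $D=\diag(\lambda,\lambda^{-1})$ of $\delta$ is stationary. By Lemma \ref{cell}, both sides have good cellulations with vertex at $\delta$, labelled from $[e_1]$ on the first side and from $[e_2]$ on the second. (For an irreducible pair of pants, the single edge is automatically good.) The monodromies $U$ and $V$ of edges on the two sides thus satisfy $U_{21}V_{12}\neq0$. Two such edges, suitably oriented, join to form simple closed curves with the traces \eqref{twist}. These curves are active, because a power of the twist along $\delta$ preserves $Y$. So all products $U_{21}V_{12}$ are stationary. After an infinitesimal diagonal conjugation, so are all $U_{21}$ and all $V_{12}$.

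On the first side, let $C_1,\dots,C_r$ be the monodromies of the monogons, with product $D$. Put $v_j=C_1\cdots C_je_1$, so that $v_r=\lambda v_0$. The triangles subdivide the polygon with vertices $v_0,\dots,v_{r-1}$, and $\det(v_i,v_j)$ is non-zero and stationary for every edge. Conjugate this side by an infinitesimal unipotent fixing $e_1$, so as to make $v_1$ stationary. Then, triangle by triangle, every $v_j$ is stationary. A matrix in $\slc$ is determined by its trace and by the image of a vector that is not an eigenvector. Inductively, every $C_j$ is stationary. Since $D$ was stationary before the conjugation, that conjugation was trivial. The same argument applies to the second side, which proves the claim.

\smallskip
\textit{The character is real.} All traces at points of $O$ lie in one finitely generated field. It contains only finitely many numbers $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. A curve with a reducible side also has only finitely many possible traces. Each essential trace is non-constant on $X$. By Zariski density, \eqref{twist} and boundedness, any finite set of essential curves is therefore elliptic of infinite order at a generic point $y\in O$.

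Each puncture lies in a four-holed sphere. At a generic $y\in O$, this sphere splits into two irreducible pairs of pants along a curve of infinite order, so it has a bounded infinite orbit. By Theorem \ref{cl} and the remark after it, the boundary traces lie in $[-2,2]$. A generating set of traces is thus real at $y$, and $O\subset X^\circ(\R)$.

\smallskip
\textit{The closure contains the component.} Choose $y\in O$ and curves $\gamma_1,\dots,\gamma_N$, elliptic of infinite order at $y$, whose real twist flows $\phi^j$ span $T_yX^\circ(\R)$. Wherever a curve is elliptic of infinite order, its real flow line is the closure of the Dehn twist orbit.

Suppose that $\phi^j_{s_j}\cdots\phi^1_{s_1}(y)\in\overline O$ for all small $s_1,\dots,s_j$. The trace of $\gamma_{j+1}$ is analytic in these parameters. Whether or not it is constant, $\gamma_{j+1}$ is elliptic of infinite order for a dense set of them. So the statement holds for $j+1$. Hence the interior $\Omega$ of $\overline O$ in $X^\circ(\R)$ contains $y$, and therefore all of $O$.

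Points of $\Omega$ have bounded orbits, and no essential trace is constant on an open subset of $\Omega$. So each essential curve is elliptic of infinite order on a dense subset of $\Omega$. It follows that all twist flows preserve $\overline\Omega\cap X^\circ(\R)$. As they span, this set is open and closed in $X^\circ(\R)$.
\end{proof}

\begin{cor}\label{isDT}
A non-elementary representation with bounded infinite orbit is DT. Its orbit is dense among the DT representations with the same peripheral conjugacy classes.
\end{cor}

\begin{proof}
We use the chains of triangles of \cite{DT}. By Proposition \ref{dense}, $\rho$ is conjugate into $\pslr$. No simple closed curve is hyperbolic anywhere on its component, since nearby generic points would have unbounded orbits.

Fix a pants decomposition. At a generic point of the component, each pair of pants is irreducible with non-hyperbolic boundary, and the interior curves are elliptic. So each pair of pants carries the rotation group of a hyperbolic triangle, possibly with ideal vertices, which is positively or negatively oriented.

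Suppose that two adjacent triangles have opposite orientations. Then their angles at the common curve are equal. Keeping their other angles fixed, decrease this angle to zero in both triangles, and continue until the two sides that formed it are ultraparallel. This extends to a deformation within the component that makes the curve hyperbolic, which is impossible.

So, after conjugating by $w\mapsto-w$ if necessary, all $k-2$ triangles are positive. The two angles at each of the $k-3$ interior curves are then supplementary. This gives $\sum a_i<1$ and $\prod\widehat C_i=\tau^{(k-2)-(k-3)}$, so $\rho$ is DT.

By Theorem \ref{dt}, the same argument shows that a generic DT representation is a chain of positive triangles. Such chains with given $a_i$ form a connected set, parametrized by a convex set of angles and a torus of twists. So all DT representations with these peripheral classes lie in the component of $\rho$.
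\end{proof}

\subsection{Step 6: realizing one Deroin--Tholozan representation}

Apparent punctures are allowed again. Fix numbers $a_i\geq0$ with $\sum a_i<1$, and declare each puncture with $a_i=0$ to be parabolic or apparent, leaving at least three non-apparent. Fix integers $n_i$ with $n_i\geq0$ at parabolic punctures, $n_i\geq1$ at apparent ones, and $N=\sum|n_i|\equiv k-1\pmod2$.

\begin{prop}\label{build}
Suppose that $N\geq k-1$, or that $N=k-3$, all $n_i\geq0$, and $n_i=0$ at parabolic punctures. Then some DT representation with these peripheral classes is realized with exponents $a_i+n_i$.
\end{prop}

\begin{proof}
If $N=k-3$, then $\sum(1-a_i-n_i)>2$. So there is a hyperbolic metric with cone-angles $2\pi(a_i+n_i)$, where angle zero means a cusp \cite{He}. Its area is $2\pi(1-\sum a_i)$, so its holonomy is DT.

For $N\geq k-1$ we use induction on $k$. If only three punctures are non-apparent, apply Lemma \ref{pants} to the triangle with angles $\pi a_i$; the parity of $N$ gives admissibility. Otherwise we are in one of four cases. In the first three we merge two punctures, which lowers both $N$ and $k$ by one, and then split them again in the structure given by induction.

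\smallskip
\textit{Case 1: some $p_j$ is apparent.}

Put $m=n_j-1$. Remove $p_j$, and increase by $m$ the absolute value $s$ of the exponent at a non-apparent puncture. An end of exponent $s+m$ consists of an end of exponent $s$ and $m$ round disks, all slit along a radius and glued cyclically. Shorten the slits so that they stop before reaching the centres. This changes nothing near the boundary. It produces an end of exponent $s$ and a branch point of order $m$. (Compare the surgeries in \cite{Na}.)

\smallskip
\textit{Case 2: $p_i$ and $p_j$ are parabolic, with $n_i,n_j\geq1$.}

Merge them into a parabolic puncture of exponent $n_i+n_j-1$. Split off a point of exponent $n_j$ as in Case 1. Since $n_i\geq1$, the slits can be taken along $\partial\HH^2$. In a real M\"obius coordinate the developing map at the new point is then $z^{-n_j}$. Replace it by $z^{-n_j}+\frac{t}{2\pi i}\log z$, with $t>0$ small.

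The product map on the remaining peripheral conjugacy classes is a submersion onto $\pslr$ at an irreducible tuple. So the representation can be deformed to match, and it remains DT by continuity. Apply Lemma \ref{ET}.

\smallskip
\textit{Case 3: $p_i$ is elliptic, $p_j$ is elliptic or has $n_j=0$, and either}
\[
n_i\geq1,\ n_j\geq0,\qquad\text{\textit{or}}\qquad n_i\leq-1,\ n_j\leq0,\ n_i+n_j\leq-2 .
\]
We split a cone-point in the manner of Mondello--Panov \cite{MP}. Let $\epsilon$ be the sign of $n_i$. Merge the two punctures into one with $a=a_i+a_j$ and $n=n_i+n_j-\epsilon$. Model $\HH^2$ (if $\epsilon=1$) or its mirror image (if $\epsilon=-1$) by the unit disk. The merged end is then $z^\sigma$, with $\sigma=\epsilon(a+n)>0$ and $\sigma\notin\Z$.

Consider the structure on $\C\setminus\{0,1\}$ with developing map
\[
F=\int z^{\epsilon(a_i+n_i)-1}(z-1)^{\epsilon(a_j+n_j)-1}\,dz .
\]
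It has the desired exponents at $0$ and $1$. Its monodromies there are Euclidean rotations through $2\pi\epsilon a_i$ and $2\pi\epsilon a_j$, except that the second is a translation if $p_j$ is parabolic. After a translation, its end at $\infty$ contains the part $\{|F|>r\}$ of a cone of angle $2\pi\sigma$.

As $R\to\infty$, approximate these two monodromies by automorphisms of the disk $\{|w|<R\}$ with the same angles. A translation can be approximated by parabolics of either sign, and we take the required one. Conjugate slightly so that the product fixes $0$ and $\infty$. By Lemma \ref{ET}, the deformed monodromy is realized with an end containing the part $\{|F|>2r\}$ of a cone of angle $2\pi\sigma_R$, where $\sigma_R\to\sigma$.

Deform the merged structure as in Case 2, so that its end becomes $z^{\sigma_R}$. It contains a cone of radius independent of $R$. After $F$ is scaled by $1/R$, the two cones overlap in an annulus, and we glue along it. The new monodromy preserves the unit disk. As $R\to\infty$, both $C_i$ and $C_j$ tend to rotations about its centre, possibly trivial. So $\widehat C_i\widehat C_j$ is the preferred lift of $C_iC_j$, and the monodromy is DT.

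\smallskip
\textit{Case 4: none of the above.}

Since $k\geq4$, the punctures are then as follows. There are $r\geq2$ punctures $p_1,\dots,p_r$ with $n_j=0$. There is at most one other elliptic puncture, and it has $n_*=-1$; let $a_*$ be its rotation number, or $0$ if it is absent. Finally, there is one parabolic puncture of exponent $n\geq r$, with $n\equiv r\pmod2$.

Choose $a_j'>a_j$ with $\sum_{j\leq r}a_j'=1-a_*$. Take consecutive arcs $I_j=[x_{j-1},x_j]$ of the unit circle, of lengths $2\pi a_j'$. On the diameter bisecting $I_j$ there is a point $o_j$, ideal if $a_j=0$, from which $I_j$ subtends the hyperbolic angle $2\pi a_j$. Let $C_j$ be the positive element that fixes $o_j$ and takes $x_{j-1}$ to $x_j$.

Take the sector outside the unit circle with apex $\infty$ over $I_1\cup\dots\cup I_r$, and glue its sides by the rotation $C_*$ through $2\pi a_*$. Along each $I_j$ attach the hyperbolic sector with apex $o_j$, and glue its sides by $C_j$. The result is a sphere with exponent $a_j$ at $o_j$ and $1-a_*$ at $\infty$. The points $x_j$ form one further puncture, of total angle $2\pi r$ and monodromy $M=(C_*C_r\cdots C_1)^{-1}$.

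Let $R_j$ be the rotation about $0$ through $2\pi a_j'$. Then $R_j^{-1}C_j$ is a product of reflections in two geodesics ending at $x_{j-1}$, so it is parabolic. Since $a_j<a_j'$, we get $\widehat C_j\leq\widehat R_j$, with equality only over $x_{j-1}$. Hence $\widehat C_*\widehat C_r\cdots\widehat C_1\leq\tau$, with equality exactly over $x_0$. So $M$ is a positive parabolic and the monodromy is DT. The exponent at this puncture is $r$ by Lemma \ref{corner}. Inserting a lune of angle $\pi(n-r)$ along $I_1$ raises it to $n$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f$ be the developing map of a realization. The pair is admissible by Lemma \ref{lift}.

Suppose it is of type (I). On any twice-punctured complex torus, $\iota$ is represented by the holomorphic map $z\mapsto p_1+p_2-z$. So $f\circ\iota$, followed by a M\"obius map, is a second $\rho$-equivariant developing map, with the two exponents exchanged. As $C_1$ is not an involution, the signed exponents of the two maps differ by $\pm1$ at each puncture. Lemma \ref{compare} gives $-2\geq0$, a contradiction.

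Suppose that $\rho$ is DT, and let $f_0$ be the map of Theorem \ref{dt} for the same complex structure. If $f=f_0$, then $n_i=m_i$ and $\sum n_i=k-3$ by \eqref{count}, so the pair is not of type (II). If $f\neq f_0$, Lemma \ref{compare} and \eqref{count} give
\[
-4\ \leq\ \sum_i(|n_i|+m_i-2)+\nu\ =\ \sum_i|n_i|-k-3 .
\]
So $\sum|n_i|\geq k-1$, and again the pair is not of type (II).

Conversely, let $(\rho,\theta)$ be admissible and of neither type. If all punctures are apparent, apply the theorem of \cite{GKM,LF2} stated in \S1; admissibility is its parity condition. If $S^\rho=S_{0,3}$, apply Lemma \ref{pants}. In the remaining cases, if the orbit is unbounded, then Lemma \ref{long} applies. We conclude by Corollary \ref{split}, or by Propositions \ref{genus} and \ref{pentprop}.

If the orbit is bounded, then $g=0$ by Theorem \ref{bgmw}, and the orbit is infinite by hypothesis. By Corollary \ref{isDT}, applied to $S^\rho$, the representation is DT, and its orbit accumulates at the representation given by Proposition \ref{build}. Realizability is open by Lemma \ref{ET} and is invariant under change of marking. So $(\rho,\theta)$ is realizable.
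\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Any four points of $\cp$ admit a unique M\"obius involution with $p_1\leftrightarrow p_2$ and $p_3\leftrightarrow p_4$. Choose one of its two fixed points, continuously over Teichm\"uller space. On the quotient sphere take the hypergeometric structure with exponents $s,t,\frac12$ at the images of $p_1$, $p_3$ and the chosen point.

Its pull-back has exponents $(s,s,t,t)$ and one simple branch point. Its monodromy $\rho$ is the same for every marked complex structure, and has the same image as the hypergeometric monodromy. The lift in Lemma \ref{lift} is $-I$ around the branch point. Moving this sign to $c_1$ shows that $(s+1,s,t,t)$ is admissible. For a realization, Lemma \ref{compare} would give $(1-8)+1\geq-4$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sph}]
Such a metric is the same thing as a realization of $(\rho,\theta)$, and Gauss--Bonnet gives the inequality. For the converse we use a theorem of Mondello--Panov \cite{MP}: if the inequality holds and some irreducible $\mathrm{SU}(2)$-representation has boundary traces $-2\cos\pi\theta_i$, then some spherical metric with these angles has irreducible holonomy.

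The irreducible $\mathrm{SU}(2)$-characters with given boundary traces form a connected set, namely a moduli space of stable parabolic bundles \cite{MS}. By Proposition \ref{dense}, applied to $S^\rho$, the orbit of $\rho$ accumulates at the holonomy of this metric. Lemma \ref{ET} completes the proof.
\end{proof}

\end{document}
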